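\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\Cn}{\mathbb{C}^{n}}
\newcommand{\RN}{\mathbb{R}^{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Tb}{\overline{T}}

\begin{document}

\title[Averaging and smoothing]{Averaging over cones and the partial smoothing property of the Bergman projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Herbig, McNeal and Straube proved that if the Bergman projection $B$ of a smoothly bounded domain is bounded from $H^{k_1}$ to $H^{k_2}$, then $\|Bf\|_{k_2}$ is controlled by $k_1$ derivatives of $f$ along one tangential, complex transversal vector field $T$. We give a short, self-contained proof. It rests on an explicit operator $S$, with $BS=B$, that exchanges one derivative along $T$ for one derivative in every direction.
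\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Let $\Omega\subset\subset\Cn$ be a domain with smooth boundary, and let $B$ be its Bergman projection, the orthogonal projection of $L^2(\Omega)$ onto the subspace of holomorphic functions. How much regularity must $f$ have for $Bf$ to be regular up to the boundary?

Herbig and McNeal \cite{HM} found that regularity in one tangential direction is enough when $\Omega$ is pseudoconvex and its $\bar\partial$-Neumann operator is compact. Herbig, McNeal and Straube \cite[Theorem 1.1]{HMS} then showed that every Sobolev estimate for $B$ improves in this way. Our purpose is to give a simpler proof of their theorem. In its statement, $\|\cdot\|$ and $\|\cdot\|_k$ are the norms of $L^2(\Omega)$ and $H^k(\Omega)$, and $H^k_T(\Omega)$ is the space of $f\in L^2(\Omega)$ whose distributional derivatives $Tf,\dots,T^kf$ lie in $L^2(\Omega)$, with $\|f\|_{k,T}^2=\sum_{j=0}^k\|T^jf\|^2$.

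\begin{theorem}[Herbig--McNeal--Straube]\label{T:main}
Let $T$ be a complex vector field, smooth on $\overline\Omega$, that is tangential and complex transversal along $b\Omega$. Let $k_1,k_2\in\mathbb{N}$, and assume that
\begin{equation}\label{E:hyp}
\|Bf\|_{k_2}\le C_1\|f\|_{k_1}\qquad\forall\, f\in H^{k_1}(\Omega).
\end{equation}
Then $B$ maps $H^{k_1}_T(\Omega)$ into $H^{k_2}(\Omega)$, and for some constant $C_2$,
\begin{equation}\label{E:concl}
\|Bf\|_{k_2}\le C_2\|f\|_{k_1,T}\qquad\forall\, f\in H_T^{k_1}(\Omega).
\end{equation}
\end{theorem}

We shall replace $f$ by a function in $H^{k_1}(\Omega)$ that has the same projection. This can be done without any assumption on $B$.

\begin{theorem}\label{T:S}
Let $T$ be as in Theorem \ref{T:main}. There is a bounded operator $S$ on $L^2(\Omega)$ such that $BS=B$ and, for every $k\in\mathbb{N}$, the power $S^k$ maps $H^k_T(\Omega)$ continuously into $H^k(\Omega)$.
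\end{theorem}

The construction goes as follows. A suitable multiple of the $(1,0)$ part of $\Tb$ gives a direction $a(z)$ that points into $\Omega$. We recover a holomorphic function at $z$ by integrating its derivative along the segment $z+ta(z)$, and the Cauchy--Riemann equations express this derivative through $\Tb$. By the mean value property, the segment may be thickened to a solid cone without changing the result. Integration over a cone gains a derivative in all directions, and $S$ is the adjoint of the reproducing operator so obtained.

From \cite{HMS} we take the idea of integrating transversally, trading the transversal derivative for $\Tb$, and iterating. There the integration is along a single flow line, so it gains a power of the boundary distance instead of a derivative. Turning that gain into a Sobolev estimate takes Hardy's inequality, a comparison of weighted and negative Sobolev norms of holomorphic functions, and a duality argument. Moreover, commutators with vector fields produce new types of operators, which are tracked through a hierarchy of classes with several indices. The same scheme is used for the harmonic Bergman projection in \cite{Her1}. Passing to cones makes these steps unnecessary. We need just one class of operators, and its properties follow from Plancherel's theorem and one integration by parts.

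The remaining ideas also have precedents. Replacing $f$ by a better function with the same projection is due to Bell \cite{Bell}, whose differential operators produce vanishing at the boundary. Averaging over cones goes back to Sobolev's integral representation; see Smith \cite{Smith} for versions adapted to systems of differential operators. Our operators are of the same kind as the regularized Poincar\'e and Bogovski\u{\i} operators, for which the gain of a derivative and the preservation of supports are well known \cite{CM}; see \cite{Duran} for an elementary treatment by the Fourier transform. The commutator computation is that of Friedrichs \cite{Fried}. Finally, for fixed $k$, the existence of a substitute for $f$ in $H^k(\Omega)$ can also be deduced from the estimates of \cite[Section 3]{HMS} and the Hahn--Banach theorem. Our contribution is the direct construction. The second result of \cite{HMS}, on conjugate holomorphic functions, is independent of Theorem \ref{T:main} and is not treated here; see \cite{Her2} for another proof of it.

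Section \ref{S:prelim} contains two elementary lemmas. In Section \ref{S:proof} we state the reproducing formula and derive both theorems from it. The formula is proved in Section \ref{S:cone}.

\section{Function spaces, complex transversality, and averaging operators}\label{S:prelim}

Write $\Omega=\{\rho<0\}$, with $\rho\in C^\infty(\Cn)$ and $d\rho\ne0$ on $b\Omega$. Extend the coefficients of $T$ to functions in $C_0^\infty(\Cn)$, and set
\begin{equation}\label{E:lambda}
\Tb=\sum_{j=1}^n\Bigl(b_j\frac{\partial}{\partial z_j}+b_j'\frac{\partial}{\partial\bar z_j}\Bigr),
\qquad
\lambda=\sum_{j=1}^n b_j\,\rho_{z_j}.
\end{equation}
The field $T$ is \emph{tangential} if $T\rho=0$ on $b\Omega$. It is then \emph{complex transversal} if it lies in $T^{1,0}(b\Omega)\oplus T^{0,1}(b\Omega)$ at no boundary point. This space is invariant under conjugation, and $\sum b'_j\rho_{\bar z_j}=-\lambda$ on $b\Omega$. So the condition says precisely that $\lambda$ has no zeros on $b\Omega$.

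We regard $L^2(\Omega)$ as the subspace of $L^2(\Cn)$ of functions that vanish outside $\Omega$. The inner product $(\cdot,\cdot)$ and all adjoints refer to $L^2(\Cn)$. In particular, the formal adjoint $T^*$ is $-\Tb$ plus multiplication by a function in $C_0^\infty(\Cn)$. Since $T$ is tangential, it commutes with extension by zero:

\begin{lemma}\label{L:zero}
Let $f,u\in L^2(\Omega)$. If $Tf=u$ as distributions on $\Omega$, then $Tf=u$ as distributions on $\Cn$.
\end{lemma}

\begin{proof}
Take $\theta\in C^\infty(\mathbb{R})$ equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$. The functions $\theta_m=\theta(m\rho)$ have compact support in $\Omega$, so
\[
T(\theta_mf)=\theta_mu+(T\theta_m)f\qquad\text{on }\Cn.
\]
Because $|T\rho|\le C|\rho|$ on $\Omega$, the functions $T\theta_m=m\,\theta'(m\rho)\,T\rho$ are uniformly bounded. They tend to $0$ pointwise as $m\to\infty$, and the lemma follows by dominated convergence.
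\end{proof}

For the rest of this section we use real coordinates on $\Cn=\RN$, $N=2n$.

\begin{definition}\label{D:A}
The class $\cA$ consists of the operators
\begin{equation}\label{E:A}
A_Kg(x)=\int_0^1\!\!\int_{\RN}K(t,x,y)\,g(x+ty)\,dy\,dt,
\end{equation}
where $K$ is smooth on $[0,1]\times\RN\times\RN$ and vanishes for large $|x|+|y|$.
\end{definition}

These operators preserve $C_0^\infty(\RN)$, and by Minkowski's inequality \eqref{E:A} defines a bounded operator on $L^2(\RN)$. The class is closed under sums and under multiplication by smooth functions of $x$.

\begin{lemma}\label{L:A}
Let $A\in\cA$. Then
\begin{itemize}
\item[(i)] $A^*\in\cA$;
\item[(ii)] $TA=AT+A'$ on $C_0^\infty(\RN)$, for some $A'\in\cA$;
\item[(iii)] $A$ extends continuously to a map $H^s(\RN)\to H^{s+1}(\RN)$ for every $s\in\mathbb{R}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $A=A_K$ and $g\in C_0^\infty(\RN)$.

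(i) By a change of variables, $A^*$ has the kernel $\overline{K(t,x+ty,-y)}$.

(ii) It suffices to treat one term $X=\beta\,\partial/\partial x_j$ of $T$. Write $\beta(x+ty)-\beta(x)=t\,\gamma(t,x,y)$ with $\gamma$ smooth. Then
\[
(XA-AX)g(x)=\int_0^1\!\!\int\bigl[\beta(x)K_{x_j}\,g(x+ty)-\gamma K\,t\,g_{x_j}(x+ty)\bigr]\,dy\,dt.
\]
Now $t\,g_{x_j}(x+ty)$ is the $y_j$-derivative of $g(x+ty)$. Integration by parts therefore gives the form \eqref{E:A}, with kernel $\beta(x)K_{x_j}+(\gamma K)_{y_j}$.

(iii) Let $\widehat K$ be the Fourier transform of $K$ in $(x,y)$. Fourier inversion for $g$ gives
\[
\widehat{Ag}(\eta)=(2\pi)^{-N}\int\!\!\int_0^1\widehat K(t,\eta-\xi,-t\xi)\,dt\;\widehat g(\xi)\,d\xi.
\]
For every $M$ we have $|\widehat K(t,\eta-\xi,-t\xi)|\le C_M(1+|\eta-\xi|)^{-M}(1+t|\xi|)^{-2}$, uniformly in $t$. Also
\[
\int_0^1\frac{dt}{(1+t|\xi|)^{2}}=\frac1{1+|\xi|},
\qquad
\Bigl(\frac{1+|\eta|}{1+|\xi|}\Bigr)^{s+1}\le(1+|\eta-\xi|)^{|s+1|}.
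\]
With $M=|s+1|+N+1$ we obtain
\[
(1+|\eta|)^{s+1}\bigl|\widehat{Ag}(\eta)\bigr|\le C\int(1+|\eta-\xi|)^{-N-1}(1+|\xi|)^{s}\,|\widehat g(\xi)|\,d\xi.
\]
Convolution with an integrable function is bounded on $L^2$, so (iii) follows.
\end{proof}

\section{Proofs of Theorems \ref{T:main} and \ref{T:S}}\label{S:proof}

Complex analysis enters only through the following reproducing formula, which is proved in Section \ref{S:cone}.

\begin{proposition}\label{P:rep}
There are $E_0,E_1\in\cA$ such that $R=T^*E_1+E_0$ satisfies
\[
Rg=g\quad\text{on }\Omega
\]
for every $g\in L^2(\Cn)$ that is holomorphic on $\Omega$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T:S}]
By Lemma \ref{L:A}, $R$ is bounded on $L^2(\Cn)$, and its adjoint has the form
\[
S:=R^*=A_1T+A_0,\qquad A_0,A_1\in\cA.
\]
If $f\in L^2(\Omega)$, and $g\in L^2(\Cn)$ is holomorphic on $\Omega$, then
\[
(Sf,g)=(f,Rg)=(f,g).
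\]
Taking $g$ to be zero on $\Omega$ and arbitrary outside, we see that $Sf\in L^2(\Omega)$. Taking $g$ in the range of $B$, we see that $BSf=Bf$.

Expand $(A_1T+A_0)^k$. Each term has exactly $k$ factors from $\cA$ and at most $k$ factors $T$. Move the factors $T$ to the right by the rule $TA=AT+A'$. This keeps the number of factors from $\cA$ and does not increase the number of factors $T$. Hence
\begin{equation}\label{E:Sk}
S^k=\sum_{j=0}^kP_j\,T^j,
\end{equation}
where each $P_j$ is a finite sum of products of $k$ operators from $\cA$. By Lemma \ref{L:A}(iii), $P_j$ is continuous from $H^s(\Cn)$ to $H^{s+k}(\Cn)$ for every $s$. The case $s=-k$ shows that \eqref{E:Sk} extends from $C_0^\infty(\Cn)$ to $L^2(\Cn)$.

Now let $f\in H^k_T(\Omega)$. By Lemma \ref{L:zero}, applied repeatedly, the derivatives $T^jf$, $j\le k$, taken on $\Cn$ are the extensions by zero of those taken on $\Omega$. So \eqref{E:Sk} and the case $s=0$ give $S^kf\in H^k(\Cn)$ and
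\[
\|S^kf\|_k\le C\sum_{j=0}^k\|T^jf\|\le C'\|f\|_{k,T}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $f\in H^{k_1}_T(\Omega)$. By Theorem \ref{T:S}, $S^{k_1}f\in H^{k_1}(\Omega)$ and $Bf=BS^{k_1}f$. Thus \eqref{E:hyp} shows that $Bf\in H^{k_2}(\Omega)$, with
\[
\|Bf\|_{k_2}\le C_1\|S^{k_1}f\|_{k_1}\le C_2\|f\|_{k_1,T}.\qedhere
\]
\end{proof}

\section{Integration over inward cones}\label{S:cone}

\subsection{The cones}
With the notation \eqref{E:lambda}, let $b=(b_1,\dots,b_n)$ and $v=-\overline\lambda\,b$. The derivative of $\rho$ in the direction $v$ is
\[
2\operatorname{Re}\sum_j v_j\rho_{z_j}=-2|\lambda|^2.
\]
By complex transversality, this is at most $-\kappa<0$ on some neighborhood $U$ of $b\Omega$. For $z\in U\cap\Omega$, $0\le\tau\le1$ and $|u|\le1$, Taylor's formula gives
\[
\rho\bigl(z+\tau(v(z)+u)\bigr)\le\rho(z)-\kappa\tau+C\tau(|u|+\tau).
\]
Hence, for small $\varepsilon>0$, the point $z+\tau(v(z)+u)$ lies in $\Omega$ whenever $0\le\tau\le\varepsilon$ and $|u|\le\varepsilon$. After decreasing $\varepsilon$, the same is true for $z$ in the compact set $\Omega\setminus U$. Put $c=-\varepsilon\overline\lambda$ and $a=cb=\varepsilon v$. Then
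\begin{equation}\label{E:cone}
z+tw\in\Omega\qquad\text{if}\quad z\in\Omega,\quad 0\le t\le1,\quad |w-a(z)|\le\varepsilon^2.
\end{equation}

\subsection{Proof of Proposition \ref{P:rep}}
Let $g\in L^2(\Cn)$ be holomorphic on $\Omega$. By \eqref{E:cone}, the functions
\[
G(t,z)=g\bigl(z+ta(z)\bigr),\qquad G_j(t,z)=g_{z_j}\bigl(z+ta(z)\bigr)
\]
are smooth on $[0,1]\times\Omega$. Since $g$ is holomorphic, the chain rule gives $\partial_tG=\sum a_jG_j$ and $\Tb G=\sum(b_j+t\,\Tb a_j)G_j$. As $a=cb$, it follows that
\[
\partial_tG=c\,\Tb G-c\sum_j(\Tb a_j)\,tG_j.
\]
Insert this into the identity $g=-\int_0^1\partial_t\bigl[(1-t)G\bigr]\,dt$. We obtain, on $\Omega$,
\begin{equation}\label{E:FTC}
g=-c\,\Tb\int_0^1(1-t)\,G\,dt+\int_0^1\Bigl[G+(1-t)\,c\sum_j(\Tb a_j)\,tG_j\Bigr]\,dt.
\end{equation}

It remains to write these integrals in the form \eqref{E:A}. Fix a radial function $\chi\in C_0^\infty(\{|w|<\varepsilon^2\})$ with integral $1$. By \eqref{E:cone}, the function $w\mapsto g(z+tw)$ is holomorphic on the ball of radius $\varepsilon^2$ about $a(z)$. Apply the mean value property to this function and to its $w_j$-derivative, and integrate by parts in the second case:
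\begin{align*}
G(t,z)&=\int\chi\bigl(w-a(z)\bigr)\,g(z+tw)\,dV(w),\\
t\,G_j(t,z)&=-\int\chi_{w_j}\bigl(w-a(z)\bigr)\,g(z+tw)\,dV(w).
\end{align*}
Choose $\psi\in C_0^\infty(\Cn)$ equal to $1$ on $\Omega$, and set
\begin{align*}
K_1(t,z,w)&=\psi(z)\,(1-t)\,\chi\bigl(w-a(z)\bigr),\\
K_0(t,z,w)&=\psi(z)\Bigl[\chi\bigl(w-a(z)\bigr)-(1-t)\,c(z)\sum_j(\Tb a_j)(z)\,\chi_{w_j}\bigl(w-a(z)\bigr)\Bigr].
\end{align*}
These kernels are as in Definition \ref{D:A} and do not depend on $g$. Formula \eqref{E:FTC} now reads
\[
g=-c\,\Tb A_{K_1}g+A_{K_0}g\qquad\text{on }\Omega.
\]
By the product rule, $-c\,\Tb u=T^*(cu)-(T^*c)\,u$ for any $u$. So the proposition holds with $E_1=c\,A_{K_1}$ and $E_0=A_{K_0}-(T^*c)\,A_{K_1}$. \qed

\end{document}
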